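# Elimination of Spatiotemporal Chaos in Oblique Traveling Waves by Detuned Temporal Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dennin found that periodic modulation of the driving voltage removes spatiotemporal chaos in electroconvection in the nematic I52, and asked whether the method is general. I answer this question for the four coupled complex Ginzburg-Landau equations that describe the onset of oblique traveling waves. If the four waves saturate one another, a suitably detuned modulation drives almost every initial condition to perfect standing rolls or standing rectangles. This holds for arbitrary linear and nonlinear dispersion, sufficiently close to onset, in a generic periodic box containing any number of coherence lengths. The required modulation depth is a fixed multiple of the distance from onset, independent of the size of the box. On the infinite plane, detuned modulation produces standing waves that are linearly stable to all sidebands for every generic forward bifurcation, and I give the asymptotic stability boundary. The detuning cannot be omitted: in an explicit example, modulation at twice the Hopf frequency leaves every phase-locked state unstable.

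## I. Introduction

Systems driven out of equilibrium often form patterns that remain irregular in both space and time [1]. A uniform periodic modulation of the drive is among the simplest ways one could hope to remove this disorder, since it requires neither feedback nor spatial control. To show that it works, one needs more than a stable regular solution. One must also show that no chaotic attractor survives beside it.

Electroconvection in the nematic liquid crystal I52 is a natural setting for this problem. Chaos appears there directly at onset, through the interaction of right- and left-traveling zig and zag rolls [2], so amplitude equations apply. Treiber and Kramer's calculation of their coefficients points to the Benjamin-Feir instability as the cause [3]. Dangelmayr and Oprea later studied all four unmodulated equations and found chaos numerically [4].

Dennin [5] showed experimentally that modulation near twice the Hopf frequency replaces this chaos by regular standing waves. He noted that an explanation would require amplitude equations with spatial derivatives, and left open whether the effect is special to I52. Later experiments examined the coarsening of the ordered state and the modulation of localized states [6].

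That modulation can lock standing waves has long been known [7]. The closest theory is that of Riecke, Silber, and Kramer [8], who found the locked states of the four-mode problem and analyzed their stability without spatial dependence. Spatial dependence has been studied for two counterpropagating waves [9,10], where forcing can itself produce chaos [9]. I know of no earlier proof that modulation removes the chaotic attractors of the spatially extended equations.

I address three questions. First, can modulation eliminate the chaos globally, whatever the dispersion? Theorem 1 shows that it can. Second, can the resulting standing waves be Benjamin-Feir stable in an infinite system? Theorem 2 shows that they can, and locates the threshold. Third, is modulation at exactly twice the Hopf frequency always enough? Theorem 3 shows that it is not.

The method is to tune the modulation to a wave that is *damped* in the unmodulated system. This wave responds without oscillating, and its intensity saturates the growth of the modes responsible for the chaos. The idea is related to the asynchronous quenching of a single oscillator [11], and to the suppression of a Hopf mode by a Turing mode in forced oscillatory media [12].

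Section II gives the equations and assumptions. Section III states and proves the three results. Section IV relates them to the experiment and describes their limits.

## II. Theoretical details

Let $A_1,A_3$ be the envelopes of the two zig waves and $A_2,A_4$ those of the two zag waves, with indices taken modulo 4. The equations of Ref. [8], with spatial derivatives included, are

$$
\partial_tA_j+v_j\cdot\nabla A_j=(\epsilon+i\nu)A_j+\nabla\cdot D_j\nabla A_j+b\bar A_{j+2}-N_j(A), \tag{1}
$$

$$
N_j(A)=\sum_l g_{jl}|A_l|^2A_j+g_5A_{j+1}\bar A_{j+2}A_{j+3}.
$$

Here $\epsilon>0$ is the distance from onset and $b>0$ is the modulation depth. The detuning $\nu$ is the Hopf frequency minus half the modulation frequency.

The waves are related by $T_1=I$, $T_2=\mathrm{diag}(-1,1)$, $T_3=-T_1$, and $T_4=-T_2$. Thus $v_j=T_jv$, $D_j=T_jDT_j$, and $g_{jl}=g_i$ when $T_jT_l=T_i$. The matrix $D=D_r+iD_i$ is complex symmetric, and $D_r$ is positive definite with smallest eigenvalue $d_0$.

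Put $n=g_1+g_3$ and $m=g_2+g_4+g_5$. I assume throughout that

$$
\mathrm{Re}\,g_1>0,\qquad \mathrm{Re}\,n>0,\qquad \mathrm{Re}(n+g_2+g_4)>|\mathrm{Re}\,g_5|,\qquad \mathrm{Re}\,m\ne\mathrm{Re}\,n. \tag{2}
$$

The first three conditions say that traveling rolls, standing rolls, standing rectangles, and alternating rolls all bifurcate forward. The last is generic. No condition is placed on any imaginary part, so the unmodulated waves may be arbitrarily far into the Benjamin-Feir unstable range.

The damping and detuning of the Fourier mode $q$ of $A_1$ are

$$
\Gamma(q)=q\cdot D_rq,\qquad \Omega(q)=\nu-v\cdot q-q\cdot D_iq.
$$

For $A_j$, replace $q$ by $T_jq$. Steady solutions of Eq. (1) are phase locked to the modulation. Writing $k_j=T_jk$, they include the standing waves [8]

$$
A_j=R\,e^{i(\theta+\phi_j+k_j\cdot x)},\qquad GR^2+\Gamma(k)-i\Omega(k)-\epsilon=be^{-2i\theta}, \tag{3}
$$

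with $\phi_{j+2}=-\phi_j$. For *standing rolls*, only the zig pair or only the zag pair is present, and $G=n$. For *standing rectangles*, all four waves are present, and $G=n+m$. I call the rolls *selected* if $\mathrm{Re}\,m>\mathrm{Re}\,n$, and the rectangles selected otherwise.

Theorems 1 and 3 concern a periodic box with sides $\ell_x/\sqrt\epsilon$ and $\ell_y/\sqrt\epsilon$. The numbers $\ell_x,\ell_y\ge1$ measure its size in coherence lengths. I call the box *generic* if $v_xv_y\neq0$ and $v_x\ell_y/(v_y\ell_x)$ is irrational. Then $v\cdot q\ne0$ for every nonzero wavevector of the box.

For the box I measure time in units of $1/\epsilon$, length in units of $1/\sqrt\epsilon$, amplitudes in units of $\sqrt\epsilon$, and $b,\nu$ in units of $\epsilon$. This sets $\epsilon=1$ in Eq. (1) and replaces $v$ by $v/\sqrt\epsilon$. The approach to onset is then the limit $|v|\to\infty$ in a fixed direction [13].

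Angle brackets denote spatial averages, $|A|^2=\sum_j|A_j|^2$, and $\|A\|^2=\langle|A|^2\rangle$. Initial conditions lie in the Sobolev space $H^2$. A set of initial conditions is *negligible* if it is closed and nowhere dense, and has probability zero whenever the real and imaginary parts of the Fourier coefficients are independent random variables with densities.

## III. Theoretical results

### A. Global elimination of chaos

**Theorem 1.** *Assume (2), and let $g_2,g_3,g_4$ have positive real parts. There are constants $\lambda_0,\delta>0$, depending only on $D$ and the $g_i$, with the following property. Fix a generic box, a wavevector $k$ of the box, and a depth $b$ such that*

$$
\lambda_0\le\lambda\le\delta\kappa^2,\qquad\text{where }\lambda=b-\Gamma(k),\quad \kappa=\min(|k_x|,|k_y|). \tag{4}
$$

*If $|v|$ is sufficiently large and $|\Omega(k)|\le1$, then every solution starting outside a negligible set converges exponentially in $H^2$ to a selected standing wave (3) with wavevector $k$.*

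The wavevectors of the box have spacing at most $2\pi$, so (4) can be met with $k$ and $b$ bounded independently of the box. In the original units, the depth is therefore at most a fixed multiple of $\epsilon$, and the detuning is of order $\sqrt\epsilon$. Some exceptional set is unavoidable, since $A=0$ is a solution.

In the proof, $C$ and $c$ denote positive constants depending only on $D$ and the $g_i$. Constants $C'$ may also depend on the box, $k$, and $b$, but not on $v$, $\nu$, or the solution. I decrease $\delta$ and increase $\lambda_0$ finitely many times.

#### 1. Preliminary bounds

For each $i\le4$, the quartic expression multiplying $g_i$ in $\sum_j\bar A_jN_j$ is at least $4|A_1A_2A_3A_4|$, by the arithmetic-geometric mean inequality. The expression multiplying $g_5$ is $4\,\mathrm{Re}(\bar A_1A_2\bar A_3A_4)$. Hence (2) gives

$$
\mathrm{Re}\sum_j\bar A_jN_j\ge\gamma|A|^4
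$$

for some $\gamma$ with $0<\gamma\le\min_{i\le4}\mathrm{Re}\,g_i$.

The terms containing $v$ and $\nu$ drop out of energy estimates. With Ladyzhenskaya's inequality, these estimates read

$$
\frac{d}{dt}\|A\|^2\le C'\|A\|^2-2d_0\|\nabla A\|^2-2\gamma\langle|A|^4\rangle,\qquad
\frac{d}{dt}\|\nabla A\|^2\le C'\big(1+\langle|A|^4\rangle\big)\|\nabla A\|^2.
$$

The uniform Gronwall lemma and parabolic smoothing [14] give global existence and

$$
\|A(t)\|_{H^2}+\sup_x|A(x,t)|\le C'\qquad(t\ge2). \tag{5}
$$

Separate the resonant Fourier mode by writing

$$
A_j=Z_j+w_j,\qquad Z_j=z_j(t)e^{ik_j\cdot x},
$$

where $w_j$ has no $k_j$ component. Since $N_j(Z)$ is proportional to $e^{ik_j\cdot x}$, the subspace $w=0$ is invariant. The following lemma shows that the modulation does little work on $w$.

**Lemma 1.** *Consider solutions obeying (5). Let either $f=w$ and $X=\|w\|$, or $f=\Delta w$ and $X=\|\Delta A\|$, where $\Delta$ denotes the difference of two solutions. Let $\eta_j(t)$ satisfy $|\eta_j|+|\dot\eta_j|\le C'$. For large $|v|$ there is a real function $\Phi(t)$ with $|\Phi|\le X^2/4$ and*

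$$
2\,\mathrm{Re}\sum_j\eta_j\langle\bar f_j\bar f_{j+2}\rangle\le\dot\Phi+X^2+d_0\|\nabla f\|^2 .
$$

*Proof.* In Fourier space the left side is $2\,\mathrm{Re}\sum_{j,q}\bar\eta_jf_{j,q}f_{j+2,-q}$. Choose $K$, independent of $v$, so that the terms with $|q|>K$ contribute at most $d_0\|\nabla f\|^2$.

For $|q|\le K$ and $q\neq k_j$, Eqs. (1) and (5) give

$$
|\dot f_{j,q}-i\Omega(T_jq)f_{j,q}|\le C'X.
$$

The coefficient $f_{j+2,-q}$ obeys the same bound with the same frequency. Define

$$
\Phi=2\,\mathrm{Re}\sum_j\ \sum_{|q|\le K,\ q\ne k_j}\frac{\bar\eta_jf_{j,q}f_{j+2,-q}}{2i\,\Omega(T_jq)}.
$$

Both $\Phi$ and the difference between $\dot\Phi$ and the terms with $|q|\le K$ are bounded by $C'X^2/\min|\Omega(T_jq)|$. Now $\Omega(T_jq)=-v\cdot(T_jq-k)+O(1)$. Because the box is generic, the minimum over these finitely many modes tends to infinity with $|v|$. ∎

Apply the lemma with $f=w$ and $\eta_j=b$. The resonant mode has linear growth rate at most $\lambda+1$, so

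$$
\frac{d}{dt}\big(\|A\|^2-\Phi\big)\le(2\lambda+3)\|A\|^2-2\gamma\|A\|^4 .
$$

Every solution therefore eventually satisfies

$$
|z|^2\le C\lambda\le C\delta\kappa^2. \tag{6}
$$

#### 2. The resonant wave damps all other modes

Put $W=\|w\|^2$ and $Q=\langle|w|^4\rangle\ge W^2$. The nonlinear contribution to $\dot W$ is $-2\,\mathrm{Re}\sum_j\langle\bar w_jN_j(Z+w)\rangle$. Expand the sum in powers of $w$. The linear terms vanish, and the real part of the quartic terms is at least $\gamma Q$. The quadratic terms with spatially constant coefficients are

$$
\sum_j\Big[S_j\langle|w_j|^2\rangle+(g_3z_jz_{j+2}+g_5z_{j+1}z_{j+3})\langle\bar w_j\bar w_{j+2}\rangle\Big],
$$

where

$$
S_j=g_1|z_j|^2+\sum_lg_{jl}|z_l|^2 . \tag{7}
$$

Under the present assumptions $\mathrm{Re}\,S_j\ge\gamma|z|^2$.

Every other quadratic term, and every cubic term, carries a factor $e^{iq\cdot x}$. Here $\pm q$ is one of the $k_j$ or a nonzero vector $k_j\pm k_l$, so $|q|\ge\kappa$. One integration by parts, followed by (6), bounds all these terms by

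$$
\frac{C|z|}{\kappa}\big(|z|W^{1/2}+Q^{1/2}\big)\|\nabla w\|\le C\sqrt\delta\,\big(|z|^2W+Q+\|\nabla w\|^2\big).
$$

They include the coupling $g_1Z_j^2\bar w_j^2$ that causes the Benjamin-Feir instability. For small $\delta$, their contribution to $\dot W$ is at most $\gamma|z|^2W+\gamma Q+d_0\|\nabla w\|^2$.

Now use Lemma 1 with $\eta_j=b-g_3z_jz_{j+2}-g_5z_{j+1}z_{j+3}$. This is allowed because $|\Omega(k)|\le1$ implies $|\dot z|\le C'$. Diffusion absorbs the gradient terms, leaving

$$
\frac{d}{dt}(W-\Phi)\le\big(3-\gamma|z|^2\big)W-\gamma Q,\qquad|\Phi|\le W/4. \tag{8}
$$

In particular, every solution eventually satisfies

$$
W\le C,\qquad\int_t^{t+1}Q\,d\tau\le C, \tag{9}
$$

with constants independent of both $\lambda$ and the box.

#### 3. The resonant wave either saturates or stays small

For $j=1,2$ define

$$
u_j=(z_j+\bar z_{j+2})/\sqrt2,\qquad \zeta_j=(z_j-\bar z_{j+2})/\sqrt2.
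$$

Then $|z|^2=|u|^2+|\zeta|^2$, and

$$
\dot u=\lambda u+F_u,\qquad\dot\zeta=-\sigma\zeta+F_\zeta,\qquad\sigma=b+\Gamma(k)\ge4d_0\lambda/\delta. \tag{10}
$$

Since $\langle|w|^3\rangle\le(WQ)^{1/2}$, Eq. (9) gives

$$
|F_u|+|F_\zeta|\le C\big(|z|+|z|^3+Q^{1/2}\big).
$$

When $|\zeta|>|u|$, Eq. (6) gives $|z|+|z|^3\le C\lambda|\zeta|$. For small $\delta$, it follows that

$$
\frac{d}{dt}\big(|\zeta|-|u|\big)\le-\lambda\big(|\zeta|-|u|\big)+CQ^{1/2}.
$$

By (9) and the Cauchy-Schwarz inequality, the convolution of $Q^{1/2}$ with $e^{-\lambda t}$ is at most $C\lambda^{-1/2}$. For large $\lambda_0$, therefore, $|\zeta|\le|u|+1$ at all late times.

At such times, consider the range $1\le|u|\le c_0\sqrt\lambda$, with $c_0$ a small constant. There $|z|\le3|u|$, and

$$
\frac{d|u|}{dt}\ge\frac\lambda2-CQ^{1/2}\ge\frac\lambda4-\frac{CQ}\lambda .
$$

Over any interval of length $\tau$ spent in this range, $|u|$ changes by at least

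$$
\lambda\tau/4-C(\tau+1)/\lambda\ge\lambda\tau/8-1/2.
$$

Thus, if $|u|\geq2$ at one late time, then $|u|$ reaches $c_0\sqrt\lambda$ and never again falls below $c_0\sqrt\lambda-1/2$. Every solution is consequently of one of two types:

- **(a)** Eventually $|z|^2\ge c\lambda$. For large $\lambda_0$, Eq. (8) then gives $W\to0$ exponentially.
- **(b)** Eventually $|u|<2$, and hence $|z|\le4$.

#### 4. Solutions of type (a) converge

The limit set of such a solution is compact, connected, invariant, and chain recurrent [15]. It lies in the subspace $w=0$, in the region $c\lambda\le|z|^2\le C\lambda$.

On this subspace, measure $z$ in units of $\sqrt\lambda$ and time in units of $1/\lambda$. Equation (10) becomes a fast-slow system with small parameter $\lambda/\sigma=O(\delta)$. By Fenichel's theorem [16], its invariant sets in this bounded region lie on an attracting slow manifold $\zeta=O(\delta)$. The vector field on that manifold differs by $O(\delta+1/\lambda_0)$ in $C^1$ from

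$$
\dot u_1=\Big(1-\tfrac12\mathrm{Re}\,n\,|u_1|^2-\tfrac12\mathrm{Re}\,m\,|u_2|^2\Big)u_1 \tag{11}
$$

and the same equation with 1 and 2 exchanged.

This is a gradient system. Its equilibria are the origin, two circles of rolls, and one torus of rectangles. By (2), all are normally hyperbolic, and only the selected ones attract.

The chain recurrent sets of (11) consist of equilibria, and chain recurrent sets depend upper semicontinuously on the vector field [15]. The limit set therefore lies near one of the circles or near the torus. By persistence of normally hyperbolic manifolds [16], the largest invariant set in that neighborhood is a single circle or torus. It must be the exact family (3), which lies in the neighborhood because $R^2=(\lambda/\mathrm{Re}\,G)[1+O(\delta+1/\lambda_0)]$ and $\theta=O(\delta)$.

The linearization of Eq. (1) about (3) splits into a $z$ part and a $w$ part. The $w$ part decays exponentially, by the quadratic terms of the calculation leading to (8). The families (3) are thus normally hyperbolic for the full equation.

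For a semilinear parabolic equation, a solution that approaches a compact, normally hyperbolic manifold of equilibria converges exponentially to one of its points. It eventually lies on the local stable manifold, whose codimension is the number of unstable eigenvalues [17]. Hence the selected waves have an open basin of attraction. Any other solution of type (a) enters a $C^1$ manifold of positive codimension.

#### 5. A pointwise bound for solutions of type (b)

Any remaining chaos must be of type (b). To exclude it with a depth $b$ independent of the box, I need a pointwise bound that is also independent of the box. The proof uses weighted estimates of the kind developed for the single Ginzburg-Landau equation [18].

**Lemma 2.** *There is a constant $M$, depending only on $D$ and the $g_i$, such that for large $|v|$ every solution of type (b) eventually obeys $\sup_{x,j}|A_j|\le M$.*

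*Proof.* Take any sequence of solutions with $|v|\to\infty$ that obey (5), (9), and $|z|\le4$ on a unit time interval. Shift that interval to $[0,1]$. It suffices to show that a subsequence has $\limsup\,\sup_{x,j}|A_j(x,1)|\le C$. The lemma then follows by contradiction, with $M=C+1$.

Set $B_j(x,t)=e^{-i\nu t}A_j(x+v_jt,t)$. These functions are bounded in $H^2$, and their time derivatives are bounded in $L^2$. A subsequence therefore converges uniformly.

In the equation for $B_j$, the field $B_l$ is evaluated at $x+(v_j-v_l)t$. The line $2vt$ is equidistributed in a generic box, so these shifts are replaced by averages in the limit. One obtains a forced version of the globally coupled equations [4,13]. In coordinates $(x,y)$,

$$
\partial_tB_1=B_1+\nabla\cdot D\nabla B_1+F_1-V_1B_1-g_5\big\langle B_2(x',y)\bar B_3(x',y')B_4(x,y')\big\rangle_{x',y'},
$$

$$
V_1=g_1|B_1|^2+g_2\langle|B_2(x',y)|^2\rangle_{x'}+g_3\|B_3\|^2+g_4\langle|B_4(x,y')|^2\rangle_{y'},
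$$

and similarly for the other three waves. Before the limit, mode $q$ of the forcing carries the phase $e^{-2i(\nu-v\cdot q)t}$, so only $q=k$ survives. Thus $F_j$ is a plane wave with wavevector $k_j$ and modulus at most $4b$.

Let $Y_j$ solve $\partial_tY_j=\nabla\cdot D_j\nabla Y_j+F_j$ with $Y_j(0)=0$. Then $|Y_j|\le4b/\Gamma(k)\le8$. Put $U_j=B_j-Y_j$, and let $P_j$ be $V_j$ with every $g_i$ replaced by 1. By the Cauchy-Schwarz inequality and $\|B\|\le C$, the $g_5$ term is at most $CP_j$. Hence

$$
|\partial_tU_j-\nabla\cdot D_j\nabla U_j+V_jU_j|\le C(1+P_j), \tag{12}
$$

with $\mathrm{Re}\,V_j\ge\gamma P_j$, $|V_j|\le CP_j$, and $P_j\ge|B_j|^2$.

Extend the fields periodically to the plane. Let $\chi$ be a translate of the weight $e^{-\sqrt{1+|x|^2}}$, normalized to unit integral, so that $|\nabla\chi|\le\chi$. Let $[f]_\rho$ be the supremum of $(\int\chi|f|^\rho)^{1/\rho}$ over all translates. Averaging over shifts does not increase this norm, so

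$$
[P_j]_\rho\le C\big(1+[U]_{2\rho}^2\big)\qquad(\rho\ge1).
$$

Choose $r>2$ with $(r-2)|D|\le d_0/2$, where $|D|$ is the operator norm. Integration by parts gives

$$
\mathrm{Re}\int\chi|U_j|^{r-2}\bar U_j\,\nabla\cdot D_j\nabla U_j\le\int\chi\Big(|D||U_j|^{r-1}|\nabla U_j|-\frac{d_0}2|U_j|^{r-2}|\nabla U_j|^2\Big)\le C\int\chi|U_j|^r .
$$

Let $I=\int\chi|U_j|^r$, and let $I_*$ be its maximum over $j$ and over translates. Equation (12) and the inequalities of Young and Jensen give

$$
\dot I\le\int\chi\big[C(1+P_j)-c|U_j|^{r+2}\big]\le C\big(1+I_*^{2/r}\big)-cI^{1+2/r}.
$$

Evaluating at a maximizer yields $\dot I_*\le C-cI_*^{1+2/r}$ almost everywhere. Thus $[U]_r\le C$ and $[P_j]_{r/2}\le C$ for $t\ge1/2$, whatever the initial values.

Finally, the kernel of $e^{t\nabla\cdot D_j\nabla}$ is bounded by $Ct^{-1}e^{-c|x|^2/t}$. For $t\le1$, Hölder's inequality gives $\sup|e^{t\nabla\cdot D_j\nabla}f|\le Ct^{-1/\rho}[f]_\rho$. Duhamel's formula applied to (12) then gives

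$$
\sup|U(t)|\le C(t-\tfrac12)^{-1/r}+C\int_{1/2}^t(t-\tau)^{-2/r}\big(1+\sup|U(\tau)|\big)\,d\tau .
$$

Since $2/r<1$, the singular Gronwall inequality [17] bounds $\sup|U(1)|$, and hence $\sup|B(1)|$, by $C$. ∎

#### 6. The exceptional set is negligible

Let $\Sigma$ be the closed set of states whose entire forward orbits obey (5) and the bound of Lemma 2. Every solution of type (b) enters $\Sigma$. I now use a cone argument, as in the theory of inertial manifolds [14].

Take two orbits in $\Sigma$ and put $X=\|\Delta A\|$. On $\Sigma$ the nonlinearity has Lipschitz constant $CM^2$, independent of $\lambda$. Equation (10) and Lemma 1 with $\eta_j=b$ give

$$
\frac d{dt}|\Delta u|^2\ge2\lambda|\Delta u|^2-CX^2,\qquad\frac d{dt}\big(|\Delta\zeta|^2+\|\Delta w\|^2-\Phi\big)\le CX^2 .
$$

The difference of the two differentiated quantities is $\Psi=2|\Delta u|^2-X^2+\Phi$. If $\Psi>0$, then $|\Delta u|^2>3X^2/8$. For large $\lambda_0$ it follows that

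$$
\dot\Psi\ge(3\lambda/4-C)X^2\ge\Psi.
$$

Then $\Psi$ would grow without bound, which is impossible. Hence $\Psi\le0$, and any two points of $\Sigma$ satisfy

$$
|\Delta u|^2\le\tfrac58\|\Delta A\|^2. \tag{13}
$$

Call a closed set *thin* if the differences of its points avoid some nonempty open cone in $H^2$. By (13), $\Sigma$ is thin. A $C^1$ manifold of positive codimension is covered by countably many thin sets. Thus every solution that fails to converge to a selected wave lies, at some integer time, in one of a fixed countable family of thin sets.

Let $\mathcal S$ be the solution map for such a time. It is $C^1$ on $H^2$, and its derivative has dense range by backward uniqueness for the adjoint linearized equation. Indeed, removing the skew constant-coefficient terms by their unitary group leaves a self-adjoint parabolic equation with a bounded perturbation, for which backward uniqueness holds [14].

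Fix a thin set and an initial condition $A^0$. There is a trigonometric polynomial $e$ such that $D\mathcal S(A^0)e$ lies in the avoided cone. On a small closed ball around $A^0$, the vector $D\mathcal S(A)e$ stays in a convex subset of that cone. Within this ball, each line parallel to $e$ therefore meets the preimage of the thin set at most once.

That part of the preimage is closed and has empty interior. It also has probability zero, by Fubini's theorem applied to the finitely many Fourier coefficients present in $e$. Countably many such balls cover $H^2$, so the exceptional set is meager and has probability zero. It is closed because the basin of the selected waves is open, and so it is nowhere dense by Baire's theorem. This proves Theorem 1. ∎

### B. Stability on the infinite plane

I now return to the original units and drop the extra sign conditions on $g_2,g_3,g_4$. For the selected wave, define $s=\min_j\mathrm{Re}\,S_j/R^2$, with $S_j$ as in (7). Explicitly,

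$$
s=\begin{cases}\min\{\mathrm{Re}(g_1+n),\ \mathrm{Re}(g_2+g_4)\}&\text{for rolls,}\\ \mathrm{Re}(g_1+n+g_2+g_4)&\text{for rectangles.}\end{cases}
$$

Condition (2) alone implies $s>0$. The only case to check is $\mathrm{Re}(g_2+g_4)$ for rolls. There, adding $\mathrm{Re}(m-n)>0$ to $\mathrm{Re}(n+g_2+g_4-g_5)>0$ gives the claim.

**Theorem 2.** *Assume (2), and let both components of $D_r^{-1}v$ be nonzero. For each sufficiently small $\nu\ne0$, the function $|\Gamma(q)-i\Omega(q)|$ attains its minimum $b_c$ at a single wavevector $k$. Fix $a>0$ and consider the selected wave (3) with this $k$ and with $R^2=a\epsilon$. For all sufficiently small $\epsilon>0$:*

- *If $a>1/s$, every sideband perturbation decays in the linearized equations, and the only neutral modes are translations.*
- *If $a<1/s$, the wave is linearly unstable.*

In terms of the modulation depth, the waves are stable just above the line

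$$
b=b_c+\Big[\frac{\mathrm{Re}\,G}{s}-1+O(\nu)\Big]\epsilon+o(\epsilon),\qquad b_c=\frac{\nu^2}{v\cdot D_r^{-1}v}\,[1+O(\nu)]. \tag{14}
$$

*Proof.* Put $q=\nu\hat q$ and $\omega=\Omega/\nu^2$. There are points with $\Omega=0$ and $\Gamma=O(\nu^2)$, so $\hat q$ and $\omega$ are bounded at any minimizer. Also,

$$
v\cdot\hat q=1-\nu(\omega+\hat q\cdot D_i\hat q).
$$

Use $\omega$ and the component of $\hat q$ normal to $v$ as coordinates. Up to an error $O(\nu)$ in $C^2$, the function $(\Gamma^2+\Omega^2)/\nu^4$ equals $\omega^2+\Gamma(\hat q)^2$ with $\hat q$ on the line $v\cdot\hat q=1$. The latter has a unique, nondegenerate minimum, at $\omega=0$ and $\hat q\parallel D_r^{-1}v$.

Hence $k$ is unique and nondegenerate, $k_xk_y\ne0$, and

$$
\Gamma(k)-i\Omega(k)=b_ce^{i\psi},\qquad\psi=O(\nu).
$$

Taking the modulus in (3) at $a=1/s$ gives (14).

Choose $\phi_j=0$ and perturb the wave as

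$$
A_j=e^{ik_j\cdot x}\big(z_j+\alpha_je^{ip\cdot x}+\bar\beta_je^{-ip\cdot x}\big). \tag{15}
$$

The linearization is an $8\times8$ matrix $L_0(p)+J$, where $J=O(\epsilon)$ does not depend on $p$. The matrix $L_0$ has four blocks. Block $j$ acts on $(\alpha_j,\beta_{j+2})$ and equals

$$
\begin{pmatrix}-\Gamma(q)+i\Omega(q)&b_c\\b_c&-\Gamma(q)-i\Omega(q)\end{pmatrix},\qquad q=k+T_jp .
$$

Its trace is $-2\Gamma$ and its determinant is $\Gamma^2+\Omega^2-b_c^2$. It is therefore strictly stable except at $q=0$, where it has an imaginary pair, and at $q=k$, where it has a simple zero eigenvalue. Diffusion dominates at large $p$. Thus only neighborhoods of $p=-k_j$ and $p=0$ need attention.

*Near $p=-k_j$.* Since $k_xk_y\neq0$, only block $j$ is critical. With its part of $J$ included, this block still has complex conjugate diagonal entries and complex conjugate off-diagonal entries. Its eigenvalues remain a nonreal conjugate pair. Coupling to the other blocks enters at second order, so their real part is

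$$
\epsilon-\mathrm{Re}\,S_j-\Gamma(q)+O(\epsilon^2).
$$

This is negative for every $j$ if $as>1$. If $as<1$, it is positive at $q=0$ for some $j$.

*Near $p=0$.* Let $e_j$ be the null vector of block $j$, with $(\alpha_j,\beta_{j+2})=(e^{-i\psi/2},e^{i\psi/2})$. Project the $e_j$ onto the critical spectral subspace of $L_0(p)+J$. In this basis the critical part is a $4\times4$ matrix $L(p,\epsilon)$, analytic in both arguments. The matrix $L(p,0)$ is diagonal, and its entries are at most $-c|p|^2$ because the minimum at $k$ is nondegenerate. Constants in this proof may depend on $\nu$ and $a$.

To first order in $\epsilon$, $L(0,\epsilon)$ is the Jacobian of the real Landau equations of Ref. [8]. Their cubic coefficients are

$$
\tilde n=\frac{\mathrm{Re}(ne^{-i\psi})}{\cos\psi},\qquad\tilde m=\frac{\mathrm{Re}(me^{-i\psi})}{\cos\psi}.
$$

This Jacobian is symmetric. Apart from translations, its eigenvalues are $-2\tilde nR^2$ and $-(\tilde m-\tilde n)R^2$ (twice) for rolls, and $-2(\tilde n\pm\tilde m)R^2$ for rectangles. For the selected wave and small $\nu$, all are negative.

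Spatial inversion exchanges $e_j$ with $e_{j+2}$ and sends $p$ to $-p$. The translation modes are odd under this exchange: they are $e_1-e_3$ for zig rolls, and both $e_1-e_3$ and $e_2-e_4$ for rectangles. For rolls, the zig and zag perturbations also decouple. Consequently $L(0,\epsilon)$ vanishes exactly on the translation modes and preserves their orthogonal complement.

The remainder $L(p,\epsilon)-L(p,0)-L(0,\epsilon)$ is $O(\epsilon|p|)$. Its block between translation modes is even in $p$, and so is $O(\epsilon|p|^2)$. Write $\xi_\perp$ for the part of a vector $\xi$ orthogonal to the translations. For small $\epsilon$,

$$
\mathrm{Re}(\bar\xi\cdot L\xi)\le-c|p|^2|\xi|^2-c\epsilon|\xi_\perp|^2+C\epsilon|p||\xi_\perp||\xi|+C\epsilon|p|^2|\xi|^2\le-\tfrac c2|p|^2|\xi|^2 .
$$

All the remaining sidebands therefore decay. ∎

### C. Modulation at twice the Hopf frequency can fail

Here I use the scaled units of the box again.

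**Theorem 3.** *Let $D=(1+15i)I$, $g_1=1-15i$, $g_2=g_4=2$, $g_3=1$, and $g_5=0$. Take a generic box with $\ell_x,\ell_y\ge120$, and let $\nu=0$. For each $b$, every steady solution of Eq. (1) is linearly unstable once $|v|$ is sufficiently large.*

These coefficients satisfy the hypotheses of Theorem 1, so detuned modulation does order this system.

*Proof.* A steady solution obeys (5). With $w=A-\langle A\rangle$, Eq. (1) gives

$$
\min_{q\ne0}|\Gamma(q)-i\Omega(q)|\;\|w\|\le C'\|w\| .
$$

The minimum diverges with $|v|$, so $w=0$ and the solution is a constant $z$. By symmetry, assume that $R=|z_1|$ is its largest amplitude. Then $\mathrm{Re}\,S_1\le7R^2$ and $\mathrm{Im}\,S_1=-30R^2$.

Let $h=2\pi/120$. Choose $p_x$ to be the smallest wavenumber of the box exceeding $\sqrt2R$, and $p_y=2\pi/\ell_y$. Then

$$
0\le|p|^2-2R^2\le R^2/4+10h^2.
$$

Only finitely many $p$ arise, since $R\le C'$.

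Use (15) with $k=0$. Advection shifts the block acting on $(\alpha_j,\beta_j)$ by $-iv_j\cdot p$. The differences between these four shifts diverge with $|v|$, while the couplings remain bounded. The eigenvalues therefore approach those of the separate blocks, uniformly in $z$. Block 1 has an eigenvalue with real part

$$
\begin{aligned}
&1-\mathrm{Re}\,S_1-|p|^2+\mathrm{Re}\sqrt{226R^4-225(|p|^2-2R^2)^2}\\
&\qquad\ge1+6R^2-16(|p|^2-2R^2)\ \ge\ 1+2R^2-160h^2\ >\ \tfrac12 .
\end{aligned}
$$

The solution is therefore unstable. ∎

## IV. Discussion

The experiment of Ref. [5] showed that modulation orders one material. Within the amplitude equations, the effect is general, provided the modulation frequency may be chosen. For mutually saturating waves near onset, Theorem 1 leaves no chaotic state, defect, or zig-zag domain wall with a basin of positive probability. For every generic forward bifurcation, Theorem 2 supplies Benjamin-Feir stable standing waves on the whole plane. Theorem 3 shows that success at exactly twice the Hopf frequency is not guaranteed for other materials.

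Equation (8) explains why the dispersion does not matter. The Benjamin-Feir coupling joins the modes $k+p$ and $k-p$. When $k$ lies far outside the unstable band, at least one of them is strongly damped, and the coupling is ineffective. Saturation by the locked wave, in contrast, acts equally at all wavenumbers.

Equation (14) can be tested experimentally. At fixed small detuning, the stability boundary should be linear in $\epsilon$, and its slope measures the ratio $\mathrm{Re}\,G/s$ of cubic coefficients. The instability at this boundary should appear at the critical wavevector of the unmodulated system, rather than as a long-wave distortion of the locked pattern. Reference [5] reports a linear boundary with slope near 0.57. That measurement was made at zero detuning, outside the range of Theorem 2, so the present results do not explain its value.

Several limits should be kept in mind. The theorems concern Eq. (1), not the electrohydrodynamic equations, and I have not checked the sign conditions for I52. In Theorem 1 the ratio $b/\epsilon$ is independent of the box, but the required closeness to onset depends on the box and has not been estimated. On the infinite plane I have proved only linear stability. Global ordering there, which would have to include the slow coarsening seen experimentally [6], remains open.

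## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] M. Dennin, G. Ahlers, and D. S. Cannell, Science **272**, 388 (1996).

[3] M. Treiber and L. Kramer, Phys. Rev. E **58**, 1973 (1998).

[4] G. Dangelmayr and I. Oprea, J. Nonlinear Sci. **18**, 1 (2008); I. Oprea and G. Dangelmayr, Eur. J. Mech. B/Fluids **27**, 726 (2008).

[5] M. Dennin, *Temporal Modulation of the Control Parameter in Electroconvection in the Nematic Liquid Crystal I52*, arXiv:nlin/0007022.

[6] L. Purvis and M. Dennin, arXiv:cond-mat/0012124; C. Kamaga and M. Dennin, arXiv:nlin/0201048.

[7] H. Riecke, J. D. Crawford, and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988); D. Walgraef, Europhys. Lett. **7**, 485 (1988).

[8] H. Riecke, M. Silber, and L. Kramer, Phys. Rev. E **49**, 4100 (1994), arXiv:patt-sol/9310003. See Eqs. (4), (8), (33), and (34) of the preprint.

[9] G. D. Granzow and H. Riecke, arXiv:chao-dyn/9603020 and arXiv:chao-dyn/9704020.

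[10] C. Martel, E. Knobloch, and J. M. Vega, Physica D **137**, 94 (2000).

[11] N. Minorsky, *Nonlinear Oscillations* (Van Nostrand, 1962).

[12] A. Yochelis, C. Elphick, A. Hagberg, and E. Meron, Europhys. Lett. **69**, 170 (2005).

[13] E. Knobloch and J. De Luca, Nonlinearity **3**, 975 (1990); H. Riecke and L. Kramer, arXiv:patt-sol/9805005.

[14] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997), Chaps. III, IV, and VIII.

[15] C. Conley, *Isolated Invariant Sets and the Morse Index* (American Mathematical Society, 1978).

[16] N. Fenichel, J. Differential Equations **31**, 53 (1979); M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977).

[17] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); P. W. Bates, K. Lu, and C. Zeng, Mem. Amer. Math. Soc. **135**, No. 645 (1998); J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009).

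[18] P. Collet, Nonlinearity **7**, 1175 (1994); A. Mielke, Nonlinearity **10**, 199 (1997).
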